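\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Rigidification of Connective Comodules by Cofree Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\ch}{\mathsf{Ch}_\kk}
\newcommand{\DD}{\mathcal{D}^{\geq 0}(\kk)}
\newcommand{\N}{\mathscr{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\comod}{\mathsf{CoMod}_C}
\newcommand{\coh}{\mathcal{C}o\mathcal{M}od_C(\DD)}
\newcommand{\Hom}{\underline{\mathsf{Hom}}}
\newcommand{\Map}{\mathsf{Map}}
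\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\cof}{\mathsf{cof}}

\begin{document}

\begin{abstract}
Let $C$ be a simply connected differential graded coalgebra over a finite product of fields. A theorem of P\'eroux identifies the $\infty$-category of homotopy coherent connective $C$-comodules with the localization of the category of strict ones at the quasi-isomorphisms. We give a short proof, in which a coherent comodule is approximated by strict comodules one degree at a time. It requires no model structure on comodules, no explicit cobar complex and no monadicity theorem. It applies unchanged to complexes of projective modules over any commutative ring, and to coalgebras that are simply connected only in homology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Rigidifying actions and coactions}
An action of a differential graded algebra that is associative up to coherent homotopy can be traded for a strict action, see \cite[4.3.3.17]{HA}. The usual explanation is that the tensor product commutes with geometric realizations, so that strict and coherent modules are both monadic over complexes. This explanation has no dual, because the tensor product does not commute with totalizations. Coalgebraic structures can indeed fail to rigidify \cite{PS, PerDK}, and positive results call for arguments of their own. For instance, Petersen, Roca i Lucio and Yalin \cite{PRY} rigidify coalgebras over a cofibrant differential graded operad by induction on the cells of the operad.

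\subsection*{The comonadic approach}
P\'eroux \cite[3.1]{Per} proved that connective comodules over a simply connected coalgebra can be rigidified when the ground ring has global dimension zero. The proof, which is the only one we know of, has three stages. First, strict comodules are given a combinatorial model structure, using the theory of left-induced model structures \cite{HKRS, GKR}. Second, the two-sided cobar complex of a comodule is written as the limit of an explicit tower of fibrations, in order to show that it is a fibrant replacement and a homotopy limit of the cosimplicial cobar construction. Third, homotopy limits over $\Delta\times\Delta$ are used to verify the hypotheses of the Barr--Beck--Lurie theorem.

\subsection*{Results}
We replace these three stages by one induction. Let $\kk$ be any commutative ring, let $\ch$ be the category of non-negative chain complexes of projective $\kk$-modules, and let $\DD$ be its localization at the quasi-isomorphisms, that is, the $\infty$-category of connective $H\kk$-modules. Call a coalgebra $C$ in $\ch$ \emph{homologically simply connected} if its counit induces an isomorphism $H_0(C)\cong \kk$ and $H_1(C)=0$.

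\begin{thm}[{Theorem \ref{thm: main}}]\label{thm: intro}
Let $C$ be a homologically simply connected coalgebra in $\ch$, and let $\W_C$ be the class of quasi-isomorphisms of right $C$-comodules. Then the natural functor
\[
\gamma_C\colon \N(\comod(\ch))[\W_C^{-1}]\longrightarrow \coh
\]
is an equivalence of $\infty$-categories.
\end{thm}

If $\kk$ has global dimension zero, then all modules are projective, and the case $C_0=\kk$, $C_1=0$ of Theorem \ref{thm: intro} is exactly \cite[3.1]{Per}. We do not revisit its application to derived cotensor products in \cite[\S 4]{Per}.

The proof rests on the fact that a coherent map from a strict comodule to a cofree one can always be made strict, since it amounts to a map of complexes. Suppose that a coherent comodule $Y$ maps to a strict comodule $M$, with cofiber $Z$. The composite $M\to Z\to Z\otimes C$ can then be made strict, so its fiber is a strict comodule $M'$, to which the map from $Y$ lifts. The cofiber of $Y\to M'$ is $\Sigma^{-1}Z\otimes\overline{C}$, where $\overline{C}$ is the kernel of the counit. We have thus gained one degree of connectivity. Iterating gives a strict model of $Y$. As this model is built from cofree comodules, strict and coherent maps into it agree, and the theorem follows formally.

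\subsubsection*{On earlier towers}
The induction is patterned on the classical Postnikov and Adams towers. Postnikov towers of comodules appear in the work of Hess \cite{Hess} and Hess--Shipley \cite{HS} on model structures, and P\'eroux uses them to construct fibrant replacements in \cite[2.5]{Per} and \cite{PerMon}. In particular, we borrow from \cite{Per} the use of mapping fibers of maps to cofree comodules, and the observation that a tower which stabilizes in each degree has a well-behaved limit. Those towers all start from a strict comodule. Our contribution is to start from a coherent one, so that the tower proves the rigidification theorem by itself. No result of these papers is used below. We only quote general facts on $\infty$-categories from \cite{HTT, HA}, none of which involves a connectivity hypothesis.

\subsubsection*{On the hypotheses}
Simple connectivity enters once, in the last line of the proof of Lemma \ref{lem: step}. The ground ring plays no role, but over a general ring we make no claim about comodules that are not degreewise projective. An unbounded rigidification over any commutative ring, for coalgebras that are perfect as complexes, is given in \cite[6.4.7]{PerThesis}.

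\subsection*{Outline}
Section \ref{sec: comparison} shows, for an arbitrary coalgebra, that the passage from strict to coherent comodules respects cofree comodules, mapping fibers and stabilizing towers. Section \ref{sec: rigidifying} carries out the induction.

\subsection*{Notation}
Our conventions on $\infty$-categories are those of \cite{HTT, HA}.
\begin{enumerate}
\item The nerve of an ordinary category $\mathsf{A}$ is $\N(\mathsf{A})$. Mapping spaces are denoted $\Map$, and the cofiber of a map $f$ is $\cof(f)$.
\item Complexes are graded homologically, $(s^{-1}V)_i=V_{i+1}$, and $\otimes$ is taken over $\kk$.
\item The class $\W$ of quasi-isomorphisms in $\ch$ is also the class of chain homotopy equivalences. The localization $\N(\ch)\to\N(\ch)[\W^{-1}]=\DD$ is symmetric monoidal \cite[4.1.7.4]{HA}. We regard $\DD$ as a full subcategory, closed under colimits, of the stable derived $\infty$-category $\mathcal{D}(\kk)$.
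\item An object of $\DD$ is \emph{$n$-connective} if its homology vanishes below degree $n$. Taking a free resolution, it is then equivalent to a complex in $\ch$ that is zero below degree $n$. Hence the tensor product of an $m$-connective and an $n$-connective object is $(m+n)$-connective.
\end{enumerate}

\section{The comparison functor}\label{sec: comparison}

In this section $(C,\Delta,\varepsilon)$ is any coassociative counital coalgebra in $\ch$. A \emph{strict comodule} is a right $C$-comodule in $\ch$, and we write $\comod=\comod(\ch)$ for their ordinary category. A \emph{coherent comodule} is an object of $\coh$, the opposite of the $\infty$-category of right $C$-modules in $\DD\op$. Let $U\colon\coh\to\DD$ be the forgetful functor. We need three properties of $U$. They are the duals of standard facts about modules in a monoidal $\infty$-category.

\begin{enumerate}[label=\upshape\textbf{(F\arabic*)}]
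\item\label{F1} The functor $U$ is conservative. Colimits of coherent comodules exist and are preserved by $U$ \cite[4.2.3.2, 4.2.3.3]{HA}.
\item\label{F2} Let $\lambda\colon UY\to V$ be a map such that the composite of the coaction $UY\to UY\otimes C$ with $\lambda\otimes\id_C$ is an equivalence. Then $\lambda$ induces an equivalence $\Map(X,Y)\simeq\Map(UX,V)$ for every coherent comodule $X$. The functor $U$ has a right adjoint $F$, and $UF\simeq -\otimes C$ \cite[4.2.4.6, 4.2.4.8]{HA}.
\item\label{F3} Naturally in $Y$, a coherent comodule $Y$ is the limit of its canonical cosimplicial resolution, whose $r$-th term is $(FU)^{r+1}Y\simeq F(UY\otimes C^{\otimes r})$ \cite[4.7.2.7]{HA}.
\end{enumerate}

If $UY\simeq 0$, then by \ref{F1} the comodule $Y$ is equivalent both to the initial object and to the terminal object $F(0)$, so it is a zero object.

Being monoidal, the localization $\N(\ch)\to\DD$ induces a functor
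\begin{equation}\label{eq: comparison}
\N(\comod)\longrightarrow\coh
\end{equation}
compatible with the forgetful functors. By \ref{F1}, the maps that it inverts are exactly those of $\W_C$. The functor $\gamma_C$ is by definition the one induced on $\N(\comod)[\W_C^{-1}]$. To study it, we first invert only the chain homotopy equivalences, since the resulting mapping spaces are explicit.

\begin{defi}
For strict comodules $L$ and $M$, let $\Hom_C(L,M)$ be the $\mathbb{Z}$-graded complex of homogeneous colinear maps $h\colon L\to M$, with differential $h\mapsto dh-(-1)^{|h|}hd$. Truncation and the Dold--Kan correspondence turn this differential graded category into a simplicial category \cite[1.3.1.13]{HA}. The $n$-simplices of its mapping space $\Map_C(L,M)$ are the chain maps $I(n)\to\Hom_C(L,M)$, where $I(n)$ is the normalized chain complex of the $n$-simplex over $\kk$. Equivalently, they are the colinear chain maps $I(n)\otimes L\to M$. We let $\K_C$ be the coherent nerve of this simplicial category. Its objects and morphisms are those of $\comod$.
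\end{defi}

\begin{prop}\label{prop: K}
The functor $\N(\comod)\to\K_C$ is the localization at the colinear chain homotopy equivalences.
\end{prop}

\begin{proof}
We apply \cite[1.3.4.7]{HA} in the following form. Consider a simplicial category whose mapping spaces are Kan complexes, with underlying ordinary category $\mathsf{A}$. Suppose that for each object $L$ the functor of $1$-simplices $\Map(L,-)_1$ is corepresented in $\mathsf{A}$ by an object $L'$, and that the map $L'\to L$ classifying the degenerate edge at $\id_L$ is a homotopy equivalence. Then the coherent nerve is the localization of $\N(\mathsf{A})$ at the homotopy equivalences. In our case the mapping spaces are simplicial abelian groups, $L'=I(1)\otimes L$, and $L'\to L$ is induced by the chain homotopy equivalence $I(1)\to\kk$.
\end{proof}

Consequently \eqref{eq: comparison} extends to a functor
\[
\Gamma\colon\K_C\longrightarrow\coh.
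\]
For the coalgebra $\kk$, Proposition \ref{prop: K} identifies $\K_\kk$ with $\DD$. Under this identification, $U\Gamma$ is the functor $\K_C\to\K_\kk$ induced by the inclusions $\Hom_C\subseteq\Hom_\kk$, because the two functors agree on $\N(\comod)$.

\begin{defi}\label{def: cones}
A map of strict comodules is \emph{graded split} if it has a colinear section of degree zero, which need not commute with the differentials. An \emph{elementary cone} is a diagram in $\comod$ of one of the following two types.
\begin{enumerate}[label=\upshape\textbf{(\alph*)}]
\item\label{cone a} Let $g\colon M\to N$ be a map with $N_0=0$. Put $PN=P\otimes N$, where $P$ is the contractible complex $\id\colon\kk\to\kk$ in degrees $0$ and $-1$. This is an acyclic strict comodule, and the projection $PN\to N$ is graded split. The cone is the pullback square
\[
\begin{tikzcd}
\Fib(g)\ar{r}\ar{d} & M\ar{d}{g}\\
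PN\ar{r} & N
\end{tikzcd}
\]
defining the \emph{mapping fiber} of $g$. As a graded comodule, $\Fib(g)=M\oplus s^{-1}N$.
\item\label{cone b} Let $\cdots\to M(2)\to M(1)$ be a tower of graded split maps, such that in each degree all but finitely many of them are isomorphisms. The cone is the one formed by the degreewise limit $M(\infty)$. As $C$ is non-negatively graded, we have $M(\infty)\otimes C^{\otimes r}\cong\lim_n (M(n)\otimes C^{\otimes r})$ for all $r\geq 0$, so $M(\infty)$ is a strict comodule.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem: limits}
An elementary cone is a limit cone in $\K_C$, and its image under $\Gamma$ is a limit cone in $\coh$.
\end{lem}

\begin{proof}
Let $E$ be an elementary cone and $L$ a strict comodule. The functor $\Hom_C(L,-)$ takes $E$ to a limit cone of complexes, and graded split maps to degreewise surjections. Therefore $\Map_C(L,-)$ takes $E$ to a pullback of Kan complexes along a Kan fibration, or to the limit of a tower of Kan fibrations between Kan complexes. Both are homotopy limits. By \cite[4.2.4.1]{HTT}, a cone that is sent to a homotopy limit by every $\Map_C(L,-)$ is a limit cone in the coherent nerve. This proves the first claim.

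For $r\geq0$, the diagram of complexes $E\otimes C^{\otimes r}$ is an elementary cone of the same type for the coalgebra $\kk$. By the first claim for that coalgebra, $U\Gamma E\otimes C^{\otimes r}$ is a limit cone in $\K_\kk\simeq\DD$. We conclude by the usual argument that a comonadic functor creates the limits preserved by its comonad (compare \cite{RV}). Since $F$ is a right adjoint, each $F(U\Gamma E\otimes C^{\otimes r})$ is a limit cone. By \ref{F3}, the cone $\Gamma E$ is the objectwise limit of a cosimplicial diagram of these cones. As limits commute with limits, it is a limit cone.
\end{proof}

\begin{defi}
A strict comodule $M$ is \emph{good} if the map $\Map_C(L,M)\to\Map(\Gamma L,\Gamma M)$ induced by $\Gamma$ is an equivalence for every strict comodule $L$.
\end{defi}

\begin{prop}\label{prop: good}
Let $V$ be a complex in $\ch$, and give $V\otimes C$ the coaction $\id_V\otimes\Delta$.
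\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item\label{good i} For every coherent comodule $X$, the map $\id_V\otimes\varepsilon$ induces $\Map(X,\Gamma(V\otimes C))\simeq\Map(UX,V)$.
\item\label{good ii} The comodule $V\otimes C$ is good.
\item\label{good iii} In Definition \ref{def: cones}, if $M$ and $N$ are good then so is $\Fib(g)$, and if every $M(n)$ is good then so is $M(\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement \ref{good i} follows from \ref{F2}, as $(\varepsilon\otimes\id_C)\Delta=\id_C$. For \ref{good ii}, consider the composite
\[
\Map_C(L,V\otimes C)\longrightarrow\Map(\Gamma L,\Gamma(V\otimes C))\stackrel{\simeq}{\longrightarrow}\Map(U\Gamma L,V)\simeq\Map_\kk(L,V).
\]
It is induced by the map $\Hom_C(L,V\otimes C)\to\Hom_\kk(L,V)$ sending $h$ to $(\id_V\otimes\varepsilon)h$. This map is an isomorphism, with inverse $h\mapsto(h\otimes\id_C)\rho$, where $\rho$ is the coaction of $L$. So the first arrow is an equivalence. For \ref{good iii}, Lemma \ref{lem: limits} shows that the comparison of mapping spaces for the vertex of an elementary cone is the limit of the comparisons for its other terms.
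\end{proof}

\section{Rigidifying one degree at a time}\label{sec: rigidifying}

From now on $C$ is homologically simply connected. Its counit is then surjective and every element of $C_0$ is a cycle, so $C\cong\kk\oplus\overline{C}$ as complexes, where $\overline{C}=\ker\varepsilon$. The hypothesis says that $\overline{C}$ is $2$-connective.

Let $Y$ be a coherent comodule and let $n\geq1$. An \emph{$n$-approximation} of $Y$ is a good strict comodule $M$ together with a map $f\colon Y\to\Gamma M$ such that $\cof(Uf)$ is $n$-connective.

\begin{lem}\label{lem: step}
Let $f\colon Y\to\Gamma M$ be an $n$-approximation. There are an $(n+1)$-approximation $f'\colon Y\to\Gamma M'$ and a graded split map $p\colon M'\to M$, bijective in degrees at most $n-2$, such that $\Gamma(p)\circ f'\simeq f$.
\end{lem}

\begin{proof}
Let $q\colon\Gamma M\to Z$ be the cofiber of $f$. By \ref{F1}, the object $UZ$ is $n$-connective, so we can choose an equivalence $UZ\simeq V$ with $V$ in $\ch$ and zero below degree $n$. By Proposition \ref{prop: good}\ref{good i}, there is a map $\eta\colon Z\to\Gamma(V\otimes C)$ such that $(\id_V\otimes\varepsilon)\circ U\eta$ is this equivalence. Since $V\otimes C$ is good, there is a map of strict comodules $g\colon M\to V\otimes C$ with $\Gamma g\simeq\eta q$.

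As $n\geq 1$, we can form $M'=\Fib(g)$, which is good by Proposition \ref{prop: good}\ref{good iii}. The projection $p\colon M'\to M$ is graded split, and its kernel $s^{-1}(V\otimes C)$ is zero in degrees at most $n-2$. By Lemma \ref{lem: limits}, and because $\Gamma P(V\otimes C)$ is a zero object, the square defining $M'$ gives a fiber sequence of coherent comodules. This is the bottom row of the diagram below. By the universal property of the fiber, the homotopy $\Gamma g\simeq\eta q$ extends to a map between the two rows, compatible with their nullhomotopies:
\[
\begin{tikzcd}
Y\ar{r}{f}\ar[dashed]{d}[swap]{f'} & \Gamma M\ar{r}{q}\ar[equals]{d} & Z\ar{d}{\eta}\\
\Gamma M'\ar{r}{\Gamma p} & \Gamma M\ar{r}{\Gamma g} & \Gamma(V\otimes C).
\end{tikzcd}
\]

The functor $U$ takes both rows to cofiber sequences in the stable $\infty$-category $\mathcal{D}(\kk)$: the top row by \ref{F1}, and the bottom row because it becomes the mapping fiber sequence of a chain map. The cofibers of the vertical maps therefore form a cofiber sequence $\cof(Uf')\to0\to\cof(U\eta)$. Up to the equivalence $UZ\simeq V$, the map $U\eta$ is a section of $\id_V\otimes\varepsilon$, so its cofiber is the fiber $V\otimes\overline{C}$ of $\id_V\otimes\varepsilon$. Hence
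\begin{equation}\label{eq: gain}
\Sigma\,\cof(Uf')\simeq V\otimes\overline{C}.
\end{equation}
The right-hand side is $(n+2)$-connective, so $\cof(Uf')$ is $(n+1)$-connective.
\end{proof}

\begin{thm}\label{thm: main}
For every homologically simply connected coalgebra $C$ in $\ch$, the functor
\[
\gamma_C\colon\N(\comod(\ch))[\W_C^{-1}]\longrightarrow\coh
\]
is an equivalence of $\infty$-categories.
\end{thm}

\begin{proof}
Let $Y$ be a coherent comodule. The strict comodule $M(1)=0$ is cofree, hence good, and the map $f_1\colon Y\to\Gamma M(1)$ is a $1$-approximation because $\cof(Uf_1)\simeq\Sigma UY$. Repeated use of Lemma \ref{lem: step} gives $n$-approximations $f_n\colon Y\to\Gamma M(n)$ that are compatible up to homotopy, where the $M(n)$ form a tower as in Definition \ref{def: cones}\ref{cone b}. Its limit $M=M(\infty)$ is good by Proposition \ref{prop: good}\ref{good iii}, and $\Gamma M\simeq\lim_n\Gamma M(n)$ by Lemma \ref{lem: limits}. As for any tower of spaces, the map
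\[
\pi_0\Map(Y,\Gamma M)\longrightarrow\lim\nolimits_n\pi_0\Map(Y,\Gamma M(n))
\]
is surjective, so some map $f\colon Y\to\Gamma M$ lifts every $f_n$. For $n\geq i+3$, both $Uf_n$ and the projection $M\to M(n)$ induce isomorphisms on $H_i$. Thus $Uf$ is an isomorphism on all homology groups, and $f$ is an equivalence by \ref{F1}.

Since $M$ is good, the inverse $\Gamma M\to Y$ of $f$ induces an equivalence $\Map_C(L,M)\simeq\Map(\Gamma L,Y)$ for every $L$. As $Y$ was arbitrary, $\Gamma$ has a right adjoint whose counit is an equivalence, that is, a fully faithful right adjoint. A functor with a fully faithful right adjoint is the localization at the maps that it inverts \cite[5.2.7.12]{HTT}. For $\Gamma$ these are the maps of $\W_C$. By Proposition \ref{prop: K}, the $\infty$-category $\K_C$ is itself the localization of $\N(\comod)$ at a subclass of $\W_C$. Therefore the composite \eqref{eq: comparison} is the localization of $\N(\comod)$ at $\W_C$, which means that $\gamma_C$ is an equivalence.
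\end{proof}

The proof also describes the strict model. If $\kk$ has global dimension zero, then each complex $V$ in Lemma \ref{lem: step} can be chosen with zero differential, and \eqref{eq: gain} together with the K\"unneth formula gives an isomorphism of graded comodules
\[
M\cong\bigoplus_{r\geq0}H_*(UY)\otimes\big(s^{-1}H_*(\overline{C})\big)^{\otimes r}\otimes C.
\]
This is the shape of a two-sided cobar complex. Its differential is supplied by the successive maps $g$, and never has to be computed.

\end{document}
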